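\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\eee}{{\rm e}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\mass}{\mathfrak m}
\newcommand{\dint}{\textup{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Abelian varieties of large dimension]{Isomorphism classes and regulators\\ of abelian varieties of large dimension\\ over a finite field}
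\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian varieties over finite fields, isogeny classes, logarithmic energy, orbital integrals, regulators}
\subjclass[2020]{Primary: 11G10. Secondary: 11G25, 11R29, 14K02, 31A15.}

\begin{abstract}
Let $B(q,g)$ be the number of isomorphism classes of $g$-dimensional abelian varieties over the field with $q$ elements. For a fixed prime $q$, work of Lipnowski and Tsimerman [Duke Math.\ J.\ 167, 3403--3453, 2018] and of Lee places
$$
g^{-2}\log_q B(q,g)
$$
asymptotically between $1/2$ and $45/4$. We show that it lies asymptotically between $1/2$ and $3/4$ for every prime power $q\geq 7$, and between $1/2$ and $1.19$ for the four remaining fields. In particular, $\log B(q,g)$ has order $g^2$ over every finite field. The proof controls the size of an isogeny class by the logarithmic energy of its Frobenius eigenvalues. The exact exponent of $B(q,g)$ remains open. As an application, we find the exact exponent, namely $3/4$ for all $q$, when simple varieties with commutative endomorphism ring are weighted by the regulator of that ring.
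\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
By the theorems of Honda and Tate, abelian varieties over a finite field $\F_q$ are classified up to isogeny by their Frobenius eigenvalues (see \cite{WM}). Zarhin \cite{Zar} proved that there are only finitely many isomorphism classes in each dimension $g$. It is a basic problem of arithmetic statistics to count these objects when $q$ is fixed and $g$ grows. DiPippo and Howe \cite{DH} constructed $q^{(1/4+o(1))g^2}$ isogeny classes, which matches an elementary upper bound. Isomorphism classes are harder to count, since they correspond to lattices over orders that may be far from maximal. Deligne \cite{Del} made this correspondence explicit for ordinary varieties, Kottwitz \cite{Kot} expressed counts of this kind by orbital integrals, and Yun \cite{Yun} estimated orbital integrals by counting ideals in a power series ring. Lipnowski and Tsimerman \cite{LT} used Yun's idea to show that, over a prime field, there are at most $\exp(O(g^2))$ isomorphism classes.

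\subsection{The number of isomorphism classes}
Let $B(q,g)$ be the number of $\F_q$-isomorphism classes of $g$-dimensional abelian varieties over $\F_q$, without polarization. For a prime $p$, the bound of \cite{LT}, with the constants as corrected in \cite{Lee}, is $B(p,g)\leq 2^{34g^2}p^{(69/4+o(1))g^2}$. The best estimates we are aware of are those of Lee \cite{Lee},
\begin{equation}\label{eq:Lee}
p^{(\frac12+o(1))g^2}\leq B(p,g)\leq p^{(\frac{45}4+o(1))g^2},\qquad g\to\infty.
\end{equation}
His upper bound comes from the estimate $p^{(11+o(1))g^2}$ for a single isogeny class. Both papers leave open the case of non-prime fields, where the Frobenius of the Dieudonn\'e module is only semilinear.

Our main result covers all finite fields and removes most of the gap in \eqref{eq:Lee}. Put
$$
\varrho=\begin{cases}\sqrt2 &: q\text{ is a power of }4\\ \sqrt3&:\text{otherwise}\end{cases}
\qquad\text{and}\qquad \kappa=\frac{\sqrt\eee}{2\varrho},
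$$
so that $\kappa=0.5829\ldots$ in the first case and $\kappa=0.4759\ldots$ in the second.

\begin{thm}\label{thm:main}
Let $q$ be a prime power. Every isogeny class of $g$-dimensional abelian varieties over $\F_q$ contains at most $q^{g^2/2}\eee^{(\kappa+o(1))g^2}$ isomorphism classes, and
$$
\frac12\leq\liminf_{g\to\infty}\frac{\log_qB(q,g)}{g^2}\leq\limsup_{g\to\infty}\frac{\log_qB(q,g)}{g^2}\leq\max\Big\{\frac34,\ \frac12+\frac{\kappa}{\log q}\Big\}.
$$
\end{thm}

The maximum equals $3/4$ for all $q\geq7$. For $q=2,3,4,5$ it is less than $1.19$, $0.94$, $0.93$ and $0.80$, respectively. Theorem \ref{thm:main} thus settles the order of growth of $\log B(q,g)$ for every $q$, but it does not identify the leading constant.

We bound the size of an isogeny class by a discrete logarithmic energy. We then follow the idea by which Kabluchko, Prochno and Th\"ale \cite{KPT} computed the asymptotic volume of Schatten balls: each point charge is spread out, and the discrete extremal problem becomes a problem of potential theory. In \cite{KPT} the self-interactions of the spread charges are negligible. Here an eigenvalue can have multiplicity of order $g$, so they contribute to the main term and the shape of the spread charge matters. We choose it so that its potential differs from that of a point by a combination of two Ullman densities. For $q\geq7$, the resulting bound on the energy gained by repeating eigenvalues is smaller than the loss in the number of isogeny classes.

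\subsection{Regulators of endomorphism rings}
The same estimates give an exact exponent for a weighted count. Let $\mathcal S(q,g)$ be the set of isomorphism classes of simple $g$-dimensional abelian varieties over $\F_q$ with commutative endomorphism ring. It contains all simple ordinary varieties, and all simple varieties if $q$ is prime and $g\geq3$. For $A\in\mathcal S(q,g)$ the ring $\End A$ is an order in a number field. We write $h(R)$ and $\Reg(R)$ for the number of invertible ideal classes and the regulator of an order $R$.

\begin{thm}\label{thm:reg}
For every prime power $q$ we have, as $g\to\infty$,
$$
\sum_{A\in\mathcal S(q,g)}\Reg(\End A)=q^{(\frac34+o(1))g^2}.
$$
\end{thm}

This shows what a further improvement of Theorem \ref{thm:main} would involve. The discriminants of the rings $\End A$ are at most $\exp(O(g^2))$. Hence any exponent below $3/4$ would force the mean regulator over $\mathcal S(q,g)$ to exceed a fixed power of these discriminants. The analogous statement for real quadratic fields is a well-known open problem.

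\subsection{Organization of the paper}
Section \ref{subsec:lattices} contains a bound for the number of Frobenius-stable lattices. In Section \ref{subsec:reduction} we use it to estimate the size of an isogeny class by an energy, and this energy is bounded in Section \ref{subsec:energy}. The proof of Theorem \ref{thm:main} is completed in Section \ref{subsec:proof}. Theorem \ref{thm:reg} is derived in Section \ref{sec:reg}.

\section{Proof of Theorem \ref{thm:main}}

From now on $q=p^r$ is fixed, and all varieties and morphisms are defined over $\F_q$. Error terms depend only on $q$ and the displayed parameter. We write $N(A)$ for the number of isomorphism classes isogenous to $A$. If $A$ has the Frobenius eigenvalues $\sqrt q\,z_1,\ldots,\sqrt q\,z_{2g}$, we let $\nu_A=\sum_i\delta_{z_i}$, a measure on the unit circle. For finitely supported measures we define the bilinear form
$$
\langle\nu,\nu'\rangle=\sum_{z\neq w}\nu(z)\nu'(w)\log|z-w|-(\log\varrho)\sum_z\nu(z)\nu'(z).
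$$

We use the following facts from Honda--Tate theory \cite{WM}. Let $A$ be simple of dimension $g$ with Frobenius endomorphism $\gamma$. Then $D=\End(A)\otimes\Q$ is a central division algebra over $K=\Q(\gamma)$, split at the finite places not above $p$. Put
$$
d=[K:\Q],\qquad m^2=[D:K],\qquad I=[\cO:\Z[\gamma]],
$$
where $\cO$ is the ring of integers of $K$. Then $dm=2g$ and $m\leq2r$, and the Frobenius eigenvalues are the conjugates of $\gamma$, each with multiplicity $m$. The field $K$ is totally complex if $g\geq3$. Non-isogenous simple varieties have no common eigenvalue. Note that $I^2|\disc\cO|=|\disc\Z[\gamma]|\leq(2\sqrt q)^{d^2}$.

Let $W(k)$ be the number of monic integer polynomials of degree $k$ with all roots in $[-2\sqrt q,2\sqrt q]$. There are at most $W(k)$ isogeny classes of dimension $k$. If the roots are written as $\gamma_i+\bar\gamma_i$ with $|\gamma_i|=\sqrt q$, the polynomial is determined by the integers $\sum_i(\gamma_i^j+\bar\gamma_i^j)$, $1\leq j\leq k$. Hence, as in \cite{LT},
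\begin{equation}\label{eq:W}
W(k)\leq(5k)^kq^{k(k+1)/4}.
\end{equation}
If $k\geq 2$ and $S$ is the set of prime divisors of a positive integer of size $\exp(O(k^2))$, then
\begin{equation}\label{eq:S}
|S|=O(k^2/\log k)\qquad\text{and}\qquad\sum_{\ell\in S}\frac{\log\ell}{\ell-1}=O(\log k).
\end{equation}
The first bound holds because the integer is at least $|S|!$, and the second follows by splitting the sum at $\ell=k^2$. We also need a standard form of the Brauer--Siegel theorem.

\begin{lemma}\label{lem:BS}
Let $R$ be an order in a number field of degree $d\geq2$ with $|\disc R|\leq(4q)^{d^2}$. Then
$$
\log\big(h(R)\Reg(R)\big)=\tfrac12\log|\disc R|+O(d\log d).
$$
\end{lemma}
\begin{proof}
Let $\cO$ be the maximal order and $\Delta=|\disc\cO|$. By \cite[Theorem 1]{Sta} and \cite{Lou}, the residue of the Dedekind zeta function at $1$ lies between $c/(d\cdot d!\,\Delta^{1/d})$, with an absolute constant $c>0$, and $(\eee\log\Delta/(2d-2))^{d-1}$. The number $w(\cO)$ of roots of unity is at most $2d^2$. So the class number formula gives the claim for $\cO$. In general,
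\begin{equation}\label{eq:orders}
\frac{h(R)\Reg(R)}{w(R)}=\frac{h(\cO)\Reg(\cO)}{w(\cO)}\prod_\ell[\cO_\ell^\times:R_\ell^\times],
\end{equation}
where the subscript denotes the tensor product with $\Z_\ell$. The proportion of units in $\cO_\ell$ or $R_\ell$ is at least $(1-1/\ell)^d$. By \eqref{eq:S}, the product in \eqref{eq:orders} is therefore $[\cO:R]\,\eee^{O(d\log d)}$.
\end{proof}

\subsection{Counting lattices}\label{subsec:lattices}
A finite abelian $p$-group has \emph{type} $\tau=(\tau_1\geq\tau_2\geq\ldots)$ if it is isomorphic to $\bigoplus_i\Z/p^{\tau_i}$. We put $|\tau|=\sum_i\tau_i$ and $b(\tau)=\sum_i(i-1)\tau_i$. If $H$ has type $\tau$ and $k_j$ is the number of parts equal to $j$, then by \cite[II.1]{Mac},
\begin{equation}\label{eq:aut}
|\End H|=p^{2b(\tau)+|\tau|}\qquad\text{and}\qquad\frac{|\Aut H|}{|\End H|}=\prod_j\prod_{i=1}^{k_j}(1-p^{-i}).
\end{equation}
In particular, $|\Aut H|\geq p^{2b(\tau)}$. The next lemma is proved by counting surjections, a device familiar from the Cohen--Lenstra heuristics \cite{CL}.

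\begin{lemma}\label{lem:coker}
Let $G$ be a finite abelian $p$-group of rank $s$, let $x$ be uniformly distributed on $\End G$, and let $\tau$ be a partition of $t$. Then $G/xG$ has type $\tau$ with probability at most $2^{s+t}\,t!\,p^{-b(\tau)}$.
\end{lemma}
\begin{proof}
Let $H=\bigoplus_i\Z/p^{\tau_i}$. We first show that $H$ has at most $t!\,p^{b(\tau)}$ composition series. A maximal subgroup is the kernel of a non-zero homomorphism $H\to\F_p$. Let $i$ be the last summand on which this homomorphism does not vanish. There are $p^{i-1}$ maximal subgroups with a given $i$. Their type $\tau'$ is obtained by lowering $\tau_i$ by one and reordering, so $b(\tau')\leq b(\tau)-(i-1)$. Since $i\leq t$, the claim follows by induction.

Write $G$ as a direct sum of cyclic groups with generators $y_1,\ldots,y_s$ of orders $o_1\leq\ldots\leq o_s$. The elements $x(y_j)$ are independent, and $x(y_j)$ is uniform on the $o_j$-torsion of $G$, which contains $y_1,\ldots,y_j$. For a surjection $\psi:G\to H$, let $H_j$ be generated by $\psi(y_1),\ldots,\psi(y_j)$. Then
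$$
\Pro[\psi\circ x=0]\leq\prod_{j=1}^s|H_j|^{-1}.
$$
A given chain $H_1\subseteq\ldots\subseteq H_s$ arises from at most $\prod_j|H_j|$ surjections. So the expected number of surjections with $\psi\circ x=0$ is at most the number of chains. Each chain refines to a composition series, so there are at most $\binom{s+t}{s}t!\,p^{b(\tau)}$ chains. If $G/xG\cong H$, there are $|\Aut H|\geq p^{2b(\tau)}$ such surjections, and Markov's inequality gives the result.
\end{proof}

Now let $A$ be simple of dimension $g\geq3$. For a partition $\lambda$ of $rg$, let $M_\lambda$ be the number of $\Z[\gamma]$-submodules $L\subseteq\cO^m$ such that $\cO L=\cO^m$ and the $p$-group $L/\gamma L$ has type $\lambda$. As in \cite{Yun,LT}, we estimate this number by forgetting the equation satisfied by $\gamma$. Averaging over a random frame gives the exponent of $I$ that we need, and the factor $p^{-b(\lambda)}$ will be used for Dieudonn\'e modules.

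\begin{proposition}\label{prop:lattices}
Uniformly in $A$ and $\lambda$, we have $M_\lambda\leq I^{m^2}p^{-b(\lambda)}\eee^{o(g^2)}$.
\end{proposition}
\begin{proof}
Let $R=\Z[\gamma]$, and let $S$ be the set of primes dividing $pI$. It satisfies \eqref{eq:S} with $k=g$. Every $L$ to be counted contains $I\cO^m$. We may therefore replace $R$, $\cO$, $K$ and $L$ by their tensor products with $\prod_{\ell\in S}\Z_\ell$, and we do so without changing the notation.

\medbreak
\paragraph{\it Step 1: A random frame.}
For an $m\times m$ matrix $v$ over $\cO$, put $\iota(v)=[\cO^m:v\cO^m]$. Fix $L$ and draw the columns $v_1,\ldots,v_m$ independently from the Haar probability measure on $L$. Let $w$ be a place above $\ell\in S$, with valuation normalized by $\val\ell=1$. The valuation of a vector is the least valuation of its coordinates.

Given $v_1,\ldots,v_{i-1}$, linearly independent over $K_w$, choose a surjective linear form $\chi:\cO_w^m\to\cO_w$ vanishing on them. Then
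$$
\val(v_1\wedge\ldots\wedge v_i)-\val(v_1\wedge\ldots\wedge v_{i-1})\leq\val\chi(v_i).
$$
Since $\cO L=\cO^m$, the group $\chi(L)$ contains a unit. For an integer $k\geq0$, a unit has additive order $\ell^{k+1}$ modulo the elements of valuation greater than $k$. Hence $\Pro[\val\chi(v_i)>k]\leq\ell^{-k-1}$, and so $\E\val\chi(v_i)\leq1/(\ell-1)$. We sum over $i$, and then over $w$ with the weights $[K_w:\Q_\ell]\log\ell$. This gives
$$
\E\log\iota(v)\leq dm\sum_{\ell\in S}\frac{\log\ell}{\ell-1}=O(g\log g).
$$
Thus there is $Z=\eee^{O(g\log g)}$, independent of $L$, such that $\Pro[\iota(v)\leq Z]\geq1/2$.

In the Haar probability measure on all $m\times m$ matrices over $\cO$, the set of $v$ with $\iota(v)\leq Z$ and $vR^m\subseteq L$ therefore has measure at least $\frac12[\cO^m:L]^{-m}$. Summing over the lattices $L$ counted by $M_\lambda$, we obtain
\begin{equation}\label{eq:frame}
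M_\lambda\leq2\sup_{\iota(v)\leq Z}\ \sum_{L\supseteq vR^m}[\cO^m:L]^m.
\end{equation}

\medbreak
\paragraph{\it Step 2: Passing to finite modules.}
Fix $v$ with $\iota(v)\leq Z$, and fix $\varepsilon\in(0,1)$. A lattice $L$ in \eqref{eq:frame} is determined by the finite submodule $G=v^{-1}L/R^m$ of $(K/R)^m$, which has rank at most $2g$ as an abelian group. Since $[\cO^m:L]\,|G|=\iota(v)I^m$, we have
\begin{equation}\label{eq:index}
[\cO^m:L]^m\leq(ZI^m/|G|)^{m+\varepsilon}.
\end{equation}
The group $G/\gamma G$ is isomorphic to a quotient of $L/\gamma L$ by a subgroup with $m$ generators. Its type $\tau$ therefore satisfies $\tau_i\geq\lambda_{i+m}$, and
\begin{equation}\label{eq:admissible}
|\tau|\leq rg,\qquad b(\tau)\geq b(\lambda)-mrg.
\end{equation}

Now regard $G$ as an abstract group of rank at most $2g$. Call $x\in\End G$ admissible if the type of the $p$-part of $G/xG$ satisfies \eqref{eq:admissible}. There are $\eee^{O(g)}$ such types. By Lemma \ref{lem:coker}, the proportion of admissible $x$ is at most $p^{-b(\lambda)}\eee^{O(g\log g)}$.

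The ring $R$ is monogenic, so its trace dual is a principal fractional ideal, and $K/R$ is isomorphic to the Pontryagin dual of $R$. Hence, if $G$ becomes an $R$-module when $\gamma$ acts by $x$, there are exactly $|G|^m$ module homomorphisms $G\to(K/R)^m$. Each submodule with underlying group $G$ arises from $|\Aut G|$ pairs consisting of an $x$ and an injective homomorphism. So the number of $L$ in \eqref{eq:frame} that lead to the group $G$ is at most
$$
|G|^m\,\frac{|\End G|}{|\Aut G|}\,p^{-b(\lambda)}\eee^{O(g\log g)}.
$$

\medbreak
\paragraph{\it Step 3: Summation.}
Together with \eqref{eq:frame} and \eqref{eq:index}, this gives
$$
M_\lambda\leq I^{m^2+m\varepsilon}p^{-b(\lambda)}\eee^{O(g\log g)}\sum_G|G|^{-\varepsilon}\frac{|\End G|}{|\Aut G|},
$$
where $G$ runs over the finite abelian groups whose order has all its prime factors in $S$. The sum factors over $\ell\in S$. There are $\eee^{O(\sqrt k)}$ abelian groups of order $\ell^k$. For each of them, \eqref{eq:aut} gives $|\End G|/|\Aut G|\leq4^{\sqrt{2k}}$, because a partition of $k$ has at most $\sqrt{2k}$ distinct parts and $\prod_{i\geq1}(1-2^{-i})>1/4$. So the sum is at most $C_\varepsilon^{|S|}$, with $C_\varepsilon$ depending only on $\varepsilon$. Since $|S|=o(g^2)$, $\log I=O(g^2)$ and $\varepsilon$ is arbitrary, the proof is complete.
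\end{proof}

\subsection{Reduction to a discrete energy problem}\label{subsec:reduction}
The aim of this section is the following estimate.

\begin{proposition}\label{prop:class}
Uniformly over all abelian varieties $A$ of dimension $g$,
$$
\log N(A)\leq\frac{g^2}2\log q+\frac12\langle\nu_A,\nu_A\rangle+o(g^2).
$$
\end{proposition}

To pass from simple varieties to arbitrary ones, we need a bound on extension groups in the category of commutative algebraic group schemes over $\F_q$. This is where the constant $\varrho$ comes from.

\begin{lemma}\label{lem:ext}
For simple abelian varieties $A$ and $A'$,
$$
\log|\Ext^1(A,A')|\leq\dim A\,\dim A'\,\log q+\langle\nu_A,\nu_{A'}\rangle.
$$
\end{lemma}
\begin{proof}
Let $(\alpha_i)$ and $(\beta_j)$ be bases of $\Hom(A,A')$ and $\Hom(A',A)$, and let $\tr$ be the trace on a Tate module of $A$. Milne's formula \cite[Theorem 3]{Mil} states that
$$
|\Ext^1(A,A')|\cdot\big|\det\big(\tr(\beta_j\alpha_i)\big)\big|=q^{\dim A\dim A'}\prod_{z\neq w}|z-w|^{\nu_A(z)\nu_{A'}(w)}.
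$$
If $A$ and $A'$ are not isogenous, the determinant is $1$ and the supports are disjoint, so we are done. Otherwise $\sum_z\nu_A(z)\nu_{A'}(z)=dm^2$, and we must show that the determinant has absolute value at least $\varrho^{dm^2}$.

Let $\mathfrak O\supseteq\End A$ be a maximal order of $D$. An isogeny identifies $\Hom(A,A')$ and $\Hom(A',A)$ with lattices $\Lambda,\Lambda'\subset D$ such that $\Lambda'\Lambda\subseteq\mathfrak O$. At every prime $\ell$, including $p$, the right ideal $\Lambda\mathfrak O_\ell$ is principal \cite{Rei}, say equal to $y\mathfrak O_\ell$. Then $\Lambda\subseteq y\mathfrak O_\ell$ and $\Lambda'\subseteq\mathfrak O_\ell y^{-1}$. Hence the determinant is a non-zero multiple of the discriminant of $\mathfrak O$ with respect to $\tr$, which is the reduced trace from $D$ to $\Q$.

If $K\neq\Q$, this discriminant has absolute value at least $|\disc\cO|^{m^2}\geq3^{dm^2/2}$. Here we used $|\disc\cO|\geq3$ for $d=2$ and Minkowski's bound for $d\geq3$. If $K=\Q$, then $q$ is a square and $D$ is the quaternion algebra ramified at $p$ and $\infty$. In this case the absolute value is $p^2\geq\varrho^4$.
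\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
In the first three steps $A$ is simple and $g\geq3$.

\medbreak
\paragraph{\it Step 1: Local masses.}
For $\ell\neq p$, let $X_\ell$ be the set of $\gamma$-stable lattices in the rational Tate module $V_\ell(A)\cong K_\ell^m$. Let $\Q_q$ be the unramified extension of $\Q_p$ of degree $r$, with ring of integers $\Z_q$ and Frobenius $\sigma$. Write the rational Dieudonn\'e module of $A$ as $\Q_q^{2g}$ with the operator $F=\delta\sigma$, where $\delta\in\GL_{2g}(\Q_q)$. Let $X_p$ be the set of $\Z_q$-lattices $L$ with $pL\subseteq FL\subseteq L$. By Tate's theorems, $N(A)$ is the number of orbits of $D^\times$ on the restricted product $X$ of all the $X_\ell$; see \cite{LT,WM}.

Let $\widehat D^\times$ be the group of finite ideles of $D$. Normalize the Haar measure on each $D_\ell^\times$ so that the units of a maximal order have volume $1$, and put
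$$
\mass_\ell=\sum_{L\in D_\ell^\times\backslash X_\ell}\frac1{\vol(\operatorname{Stab}L)}.
$$
The stabilizer $U\subset\widehat D^\times$ of a point of $X$ lies in the group $U_0$ of unit ideles of some maximal order. As $K$ is totally complex, Eichler's theorem \cite[\S35]{Rei} gives $|D^\times\backslash\widehat D^\times/U_0|=h(\cO)$. So the $\widehat D^\times$-orbit of this point splits into at most $h(\cO)/\vol(U)$ orbits of $D^\times$. Consequently,
\begin{equation}\label{eq:mass}
N(A)\leq h(\cO)\prod_\ell\mass_\ell.
\end{equation}
For $\ell\neq p$, the group $D_\ell^\times=\GL_m(K_\ell)$ acts transitively on the $\cO_\ell$-lattices in $K_\ell^m$, with stabilizers of volume $1$. Therefore $\mass_\ell$ is the number of $\gamma$-stable lattices $L$ with $\cO_\ell L=\cO_\ell^m$.

\medbreak
\paragraph{\it Step 2: The prime $p$.}
As in \cite{Kot}, we remove the semilinearity by base change. View $\gamma$ as an element of $\GL_{2g}(\Q_p)$ through its action on $K_p^m$. It is semisimple and conjugate over $\Q_q$ to $F^r$. Its centralizer is $\GL_m(K_p)$, and the $\sigma$-centralizer of $\delta$ is the inner form $D_p^\times$. Give $\GL_{2g}(\Z_p)$, $\GL_{2g}(\Z_q)$ and $\GL_m(\cO_p)$ volume $1$. Transfer the last measure to $D_p^\times$ by an inner twisting.

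The base change fundamental lemma (\cite[Ch.~1, \S4]{AC}, and \cite[\S7]{Clo} for arbitrary semisimple elements) says the following. Let $\Psi$ be a spherical Hecke function on $\GL_{2g}(\Q_q)$. Let $\Psi'$ be the spherical function on $\GL_{2g}(\Q_p)$ whose Satake transform is obtained from that of $\Psi$ by substituting $x_i^r$ for $x_i$. Then
\begin{equation}\label{eq:FL}
\int_{D_p^\times\backslash\GL_{2g}(\Q_q)}\Psi(y^{-1}\delta\sigma(y))\,\dint y=\pm\int_{\GL_m(K_p)\backslash\GL_{2g}(\Q_p)}\Psi'(y^{-1}\gamma y)\,\dint y.
\end{equation}

We take for $\Psi$ the indicator function of the double coset of the diagonal matrix with $g$ entries $p$ and $g$ entries $1$. The left-hand side of \eqref{eq:FL} is then $\mass_p/V$, where $V$ is the transferred volume of the units of a maximal order. A place above $p$ with residue field of size $Q$, at which $D$ has local index $a$, contributes to $V$ the factor $\prod_{1\leq i<m,\,a\nmid i}(Q^i-1)^{-1}$. So $V\leq1$, and the left-hand side is at least $\mass_p$.

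For a partition $\lambda$ with at most $2g$ parts, let $\mathbf 1_\lambda$ be the indicator function of the double coset of $\operatorname{diag}(p^{\lambda_1},\ldots,p^{\lambda_{2g}})$ in $\GL_{2g}(\Q_p)$. By \cite[V.3]{Mac}, its Satake transform is
$$
p^{(2g-1)|\lambda|/2-b(\lambda)}P_\lambda,
$$
where $P_\lambda$ is the Hall--Littlewood polynomial in $x_1,\ldots,x_{2g}$ with parameter $1/p$. The transform of $\Psi$ is $q^{g^2/2}e_g$, where $e_k$ denotes the $k$-th elementary symmetric polynomial. Writing $e_g(x_1^r,\ldots,x_{2g}^r)=\sum_{|\lambda|=rg}c_\lambda P_\lambda$, we obtain
$$
\Psi'=q^{-g(g-1)/2}\sum_{|\lambda|=rg}c_\lambda\,p^{b(\lambda)}\mathbf 1_\lambda.
$$

We claim that $\sum_\lambda|c_\lambda|\leq4^{rg}$. The identity
$$
\prod_i(1-x_i^rT^r)=\prod_{\zeta^r=1}\prod_i(1-\zeta x_iT)
$$
expresses $e_g(x_1^r,\ldots,x_{2g}^r)$ as a sum of the products $e_{k_1}\cdots e_{k_r}$ with $k_1+\ldots+k_r=rg$, with coefficients of modulus $1$. Each product is the Satake transform of a non-negative function, and hence a non-negative combination of the $P_\lambda$. Each $P_\lambda$ has non-negative coefficients and leading coefficient $1$, so $P_\lambda(1,\ldots,1)\geq1$. The coefficients of the combination therefore sum to at most $\prod_i\binom{2g}{k_i}$, and the claim follows.

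By the argument at the end of Step 1, the orbital integral of $\mathbf 1_\lambda$ counts the $\gamma$-stable lattices $L$ with $\cO_pL=\cO_p^m$ and $L/\gamma L$ of type $\lambda$. Its product with all the $\mass_\ell$, $\ell\neq p$, is thus $M_\lambda$. Proposition \ref{prop:lattices} now yields
\begin{equation}\label{eq:massbound}
\prod_\ell\mass_\ell\leq q^{-g(g-1)/2}\sum_\lambda|c_\lambda|\,p^{b(\lambda)}M_\lambda\leq q^{-g^2/2}I^{m^2}\eee^{o(g^2)}.
\end{equation}

\medbreak
\paragraph{\it Step 3: Simple varieties.}
We have $|\disc\cO|^{1/2}I^{m^2}\leq|\disc\Z[\gamma]|^{m^2/2}$. Since $\sum_z\nu_A(z)^2=2gm=O(g)$,
\begin{align*}
\frac{m^2}2\log|\disc\Z[\gamma]|&=\frac12\sum_{z\neq w}\nu_A(z)\nu_A(w)\log\big(\sqrt q\,|z-w|\big)\\
&=g^2\log q+\frac12\langle\nu_A,\nu_A\rangle+O(g).
\end{align*}
Combining this with Lemma \ref{lem:BS} and \eqref{eq:massbound}, we get
\begin{equation}\label{eq:simple}
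\log\Big(h(\cO)\Reg(\cO)\prod_\ell\mass_\ell\Big)\leq\frac{g^2}2\log q+\frac12\langle\nu_A,\nu_A\rangle+o(g^2).
\end{equation}
Regulators of number fields are bounded below by a positive absolute constant \cite{Zim}. So \eqref{eq:mass} and \eqref{eq:simple} prove the proposition for simple varieties.

There are only finitely many varieties in each dimension. Hence, for each $\varepsilon>0$, there is a constant $C_\varepsilon$ such that every simple $A$, of any dimension $g$, satisfies
\begin{equation}\label{eq:simple2}
\log N(A)\leq\frac{g^2}2\log q+\frac12\langle\nu_A,\nu_A\rangle+\varepsilon g^2+C_\varepsilon.
\end{equation}

\medbreak
\paragraph{\it Step 4: Arbitrary varieties.}
We use a global version of the filtration argument of \cite{LT}. Let $A$ be isogenous to $A_1\times\ldots\times A_s$, where $A_j$ is simple of dimension $g_j$ and repetitions are allowed. Every variety $Y$ isogenous to $A$ has a chain of abelian subvarieties $0=Y_0\subset\ldots\subset Y_s=Y$ such that $A_j'=Y_j/Y_{j-1}$ is isogenous to $A_j$.

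There are $\prod_jN(A_j)$ choices for the isomorphism classes of the $A_j'$. Given these and $Y_{j-1}$, the number of choices for $Y_j$ is at most
$$
|\Ext^1(A_j',Y_{j-1})|\leq\prod_{i<j}|\Ext^1(A_j',A_i')|,
$$
by the exact sequence for $\Ext$. Lemma \ref{lem:ext} and \eqref{eq:simple2} give
$$
\log N(A)\leq\frac12\sum_{i,j=1}^s\big(g_ig_j\log q+\langle\nu_{A_i},\nu_{A_j}\rangle\big)+\varepsilon g^2+C_\varepsilon g.
$$
Since $\nu_A=\sum_j\nu_{A_j}$ and $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Spreading the charges: The energy of weighted points}\label{subsec:energy}
For $n$ distinct points on the unit circle, the classical inequality $\prod_{j\neq k}|z_j-z_k|\leq n^n$ bounds the energy, and it was used for this purpose in \cite{Lee}. We need a version for arbitrary weights. As in the proof of \cite[Proposition 3]{KPT}, we compare the points with an absolutely continuous measure and treat the diagonal and off-diagonal terms separately. In electrostatics this kind of comparison goes back to Onsager \cite{Ons}.

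Define
$$
\omega(x)=\frac1\pi\bigg(1-\frac{\sqrt{\max\{x^2-1,0\}}}{|x|}\bigg),\qquad x\in\R\setminus\{0\},
$$
and
$$
\varphi(x)=\int_{|x|}^1\frac{\sqrt{1-s^2}}s\,\dint s=\log\frac{1+\sqrt{1-x^2}}{|x|}-\sqrt{1-x^2},\qquad0<|x|\leq1,
$$
with $\varphi(x)=0$ for $|x|>1$. In terms of the Ullman densities $h_1,h_2$ of \cite{KPT}, we have $\varphi=\pi h_1-\frac\pi2h_2$. Directly from the definition,
\begin{equation}\label{eq:phi}
\varphi\geq0,\qquad\int_\R\varphi(x)\,\dint x=\frac\pi2,\qquad\lim_{x\to0}\big(\varphi(x)+\log|x|\big)=\log2-1.
\end{equation}

\begin{lemma}\label{lem:potential}
The function $\omega$ is a probability density. If $\xi$ has density $\omega$, then for $a>0$ and $\theta\notin2\pi\Z$,
$$
\E\log|\eee^{i\theta}-\eee^{ia\xi}|=\log|\eee^{i\theta}-1|+\sum_{n\in\Z}\varphi\Big(\frac{\theta+2\pi n}a\Big)-\frac a4.
$$
\end{lemma}
\begin{proof}
On the upper half-plane consider $C(\zeta)=(1-\sqrt{1-\zeta^2})/\zeta-i$, where the square root is positive on the imaginary axis. This function extends continuously to $\R$, and $C(\zeta)=1/\zeta+O(|\zeta|^{-2})$ at infinity. Its boundary values are
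$$
C(x)=\frac1x+\varphi'(x)-i\pi\omega(x).
$$
Hence $C(\zeta)=\int_\R\omega(y)(\zeta-y)^{-1}\,\dint y$, and $\omega$ has mass $1$. Integrating the real part gives
$$
\int_\R\big(\log|x-y|-\log|x|\big)\omega(y)\,\dint y=\varphi(x).
$$
There is no constant of integration, because $\omega(y)=O(y^{-2})$ and so both sides vanish at infinity.

We use the Fourier transform $\hat f(t)=\int_\R f(x)\eee^{-itx}\,\dint x$. The function $x\mapsto\log|x-y|-\log|x|$ has $L^2$-norm $O(|y|^{1/2})$ and transform $\pi(1-\eee^{-ity})/|t|$. Therefore $\hat\varphi(t)=\pi(1-\hat\omega(t))/|t|$ for $t\neq0$.

The $k$-th Fourier coefficient of the sum over $n$ in the lemma is $\frac a{2\pi}\hat\varphi(ak)$. This equals $(1-\hat\omega(ak))/(2|k|)$ for $k\neq0$ and $a/4$ for $k=0$. The coefficients of $\log|\eee^{i\theta}-1|$ are $-1/(2|k|)$ and $0$, respectively. So both sides of the asserted identity have the coefficients $-\hat\omega(ak)/(2|k|)$ and $0$. Both sides are continuous outside $2\pi\Z$, and hence they agree there.
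\end{proof}

\begin{proposition}\label{prop:energy}
Let $z_1,\ldots,z_n$ be distinct points of the unit circle, and let $u_1,\ldots,u_n>0$ have sum $1$. Then
$$
\sum_{j\neq k}u_ju_k\log|z_j-z_k|\leq\sum_ju_j^2\log\frac{\eee^{3/2}}{4u_j}.
$$
\end{proposition}
\begin{proof}
Put $a_j=2u_j$, and let $\mu_j$ be the distribution of $z_j\eee^{ia_j\xi}$. It has a bounded density, so its potential $U_j(z)=\int\log|z-w|\,\mu_j(\dint w)$ is continuous. By Lemma \ref{lem:potential},
$$
U_j(z)=\log|z-z_j|+\Phi_j(z)-\frac{a_j}4,\qquad\text{where }\ \Phi_j(z_j\eee^{i\theta})\geq\varphi(\theta/a_j)\geq0
$$
for $\theta\in\R\setminus2\pi\Z$. The mutual energy of $\mu_j$ and $\mu_k$ is therefore
$$
J_{jk}=\int U_j\,\dint\mu_k=U_k(z_j)+\int\Phi_j\,\dint\mu_k-\frac{a_j}4.
$$

\medbreak
\paragraph{\it Case 1: Diagonal terms.}
Letting $z\to z_j$ and using \eqref{eq:phi}, we find $U_j(z_j)\geq\log(2a_j)-1-a_j/4$. Since $\omega=1/\pi$ on $[-1,1]$, we also have $\int\Phi_j\,\dint\mu_j\geq\E\varphi(\xi)=1/2$. Thus
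$$
J_{jj}\geq\log(2a_j)-\frac12-\frac{a_j}2.
$$

\medbreak
\paragraph{\it Case 2: Off-diagonal terms.}
For $j\neq k$ we drop the non-negative terms involving $\Phi_j$ and $\Phi_k$, and get
$$
J_{jk}\geq\log|z_j-z_k|-\frac{a_j+a_k}4.
$$

\medbreak
The measure $\mu=\sum_ju_j\mu_j$ lives on the unit circle, so its energy is
$$
\sum_{j,k}u_ju_kJ_{jk}=-\sum_{l\geq1}\frac1l\Big|\int z^l\,\mu(\dint z)\Big|^2\leq0.
$$
The two cases then give
$$
\sum_{j\neq k}u_ju_k\log|z_j-z_k|\leq\frac12\sum_ju_ja_j-\sum_ju_j^2\Big(\log(2a_j)-\frac12\Big).
$$
With $a_j=2u_j$ this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
We treat the two bounds in turn.

\medbreak
\paragraph{\it Upper bound.}
Let $A$ have dimension $g$, and put $u_z=\nu_A(z)/(2g)$ on the support of $\nu_A$. By Proposition \ref{prop:energy},
\begin{equation}\label{eq:energyA}
\frac12\langle\nu_A,\nu_A\rangle\leq g^2\sum_zu_z\,\eta(u_z),\qquad\text{where }\ \eta(u)=2u\log\frac{\eee^{3/2}}{4\varrho u}.
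\end{equation}
The maximum of $\eta$ is $\sqrt\eee/(2\varrho)=\kappa$, and $\eta(u)\to0$ as $u\to0$.

Call $z$ heavy if $\nu_A(z)>\sqrt g$, and let $t\in[0,1]$ be the sum of $u_z$ over the heavy points. The other points contribute at most $o(1)$ to the sum in \eqref{eq:energyA}. So Proposition \ref{prop:class} yields
\begin{equation}\label{eq:classbound}
\log N(A)\leq\Big(\frac12\log q+\kappa t+o(1)\Big)g^2.
\end{equation}
This proves the first assertion of the theorem.

Next we count the isogeny classes with a given value of $t$. Conjugate eigenvalues have the same multiplicity. Hence $A$ is isogenous to $A'\times\prod_iA_i^{k_i}$, where $A'$ has dimension $(1-t)g$ and the $A_i$ are the pairwise non-isogenous simple factors with heavy eigenvalues. There are at most $2\sqrt g$ heavy points, so $\prod_iA_i$ has dimension at most $2r\sqrt g$. By \eqref{eq:W}, there are $\eee^{O(g)}$ choices for its isogeny class, and there are at most $g^{2\sqrt g}$ choices for the exponents $k_i$. For the isogeny class of $A'$ there are at most $q^{(1-t)^2g^2/4}\eee^{O(g\log g)}$ choices.

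As $t$ takes at most $g+1$ values, \eqref{eq:classbound} gives
$$
\frac{\log B(q,g)}{g^2}\leq\frac12\log q+\max_{0\leq t\leq1}\Big(\frac{(1-t)^2}4\log q+\kappa t\Big)+o(1).
$$
The function of $t$ is convex, so its maximum is $\max\{\frac14\log q,\kappa\}$, as required.

\medbreak
\paragraph{\it Lower bound.}
We adapt Lee's argument \cite{Lee} to prime powers, using polynomials of the kind considered in \cite{DH}. Let $T_0=1$. For $k\geq1$, let $T_k\in\Z[x]$ be the monic polynomial with $T_k(2\sqrt q\cos\theta)=2q^{k/2}\cos k\theta$. Let $\mathcal F$ be the set of polynomials
$$
f=T_g+\sum_{k=0}^{g-1}b_kT_k,\qquad b_k\in\Z,\quad|b_k|\leq\frac{q^{(g-k)/2}}{4g},\quad p\nmid f(0).
$$
For large $g$, each choice of $b_1,\ldots,b_{g-1}$ allows at least $q^{g/2}/(8g)$ values of $b_0$. Hence $|\mathcal F|\geq\frac12(4g)^{-g}q^{g(g+1)/4}$.

For $f\in\mathcal F$ we can write $f(2\sqrt q\cos\theta)=2q^{g/2}(\cos g\theta+s(\theta))$ with $|s|\leq1/4$ and $|s'|\leq g/4$. The signs at $\theta=j\pi/g$ alternate, so $f$ has $g$ distinct roots in $(-2\sqrt q,2\sqrt q)$. At a root $\alpha=2\sqrt q\cos\theta$ we have $|\cos g\theta|\leq1/4$, so the derivative of $\cos g\theta+s(\theta)$ has absolute value at least $g/2\geq1$. It follows that $|f'(\alpha)|\geq q^{(g-1)/2}$, and therefore
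\begin{equation}\label{eq:disc}
\disc f\geq q^{g(g-1)/2}.
\end{equation}

Almost all $f\in\mathcal F$ are irreducible. Indeed, by \eqref{eq:W} there are $\exp(O(g^{2/3}))$ possible monic factors of positive degree at most $g^{1/3}$. Given $b_1,\ldots,b_{g-1}$, each of them divides $f$ for at most one $b_0$. The number of $f$ with a factor of degree $k\in(g^{1/3},g/2]$ is at most
$$
\sum_{g^{1/3}<k\leq g/2}W(k)W(g-k)\leq g(5g)^gq^{g(g+1)/4-g^{4/3}/4}=o(|\mathcal F|).
$$

Let $f\in\mathcal F$ be irreducible with a root $\alpha$, and let $\gamma$ satisfy $\gamma^2-\alpha\gamma+q=0$. Since $p\nmid f(0)$, the Weil number $\gamma$ defines a simple ordinary isogeny class of dimension $g$. Different $f$ give different classes. Put $R^+=\Z[\alpha]$ and $R=\Z[\gamma,\bar\gamma]=R^+\oplus R^+\gamma$. By Deligne's equivalence \cite{Del}, the varieties in the class correspond to the classes of fractional $R$-ideals. In particular, at least $h(R)$ of them have endomorphism ring $R$.

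Since $R$ is a free $R^+$-algebra of rank $2$, we have $|\disc R|\geq(\disc f)^2$. So Lemma \ref{lem:BS} gives
\begin{equation}\label{eq:hR}
h(R)\Reg(R)\geq(\disc f)\,\eee^{-O(g\log g)}.
\end{equation}
The units of $R^+$ have finite index in those of $R$. Applying Lemma \ref{lem:BS} to $R^+$, we get
$$
\Reg(R)\leq2^{g-1}\Reg(R^+)\leq(\disc f)^{1/2}\eee^{O(g\log g)}.
$$
With \eqref{eq:disc} and \eqref{eq:hR}, this shows that $h(R)\geq q^{g^2/4}\eee^{-O(g\log g)}$. Summing over the irreducible $f\in\mathcal F$ gives $B(q,g)\geq q^{g^2/2}\eee^{-O(g\log g)}$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

We keep the notation of Section \ref{subsec:reduction}. If $g\geq 3$ and $A\in\mathcal S(q,g)$, then $m=1$ and $D=K$, and the whole isogeny class of $A$ lies in $\mathcal S(q,g)$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By \eqref{eq:disc} and \eqref{eq:hR}, the isogeny class of each irreducible $f\in\mathcal F$ contributes at least $q^{g^2/2}\eee^{-O(g\log g)}$ to the sum. There are at least $q^{g^2/4}\eee^{-O(g\log g)}$ such $f$. This proves the lower bound.

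For the upper bound, fix $A\in\mathcal S(q,g)$ and consider an orbit of the finite ideles of $K$ on $X$. Since $K$ is commutative, all varieties in the orbit have the same endomorphism ring $R\subseteq\cO$. The stabilizer is $\prod_\ell R_\ell^\times$, so the orbit consists of $h(R)$ isomorphism classes. By \eqref{eq:orders}, their total weight is
$$
h(R)\Reg(R)\leq h(\cO)\Reg(\cO)\prod_\ell\frac1{\vol(R_\ell^\times)}.
$$
Summing over the orbits, we see that the isogeny class of $A$ contributes at most $h(\cO)\Reg(\cO)\prod_\ell\mass_\ell$.

All eigenvalues of $A$ are simple, so \eqref{eq:energyA} gives $\langle\nu_A,\nu_A\rangle\leq2g\log(2g)$. By \eqref{eq:simple}, the contribution of the class is therefore at most $q^{(1/2+o(1))g^2}$. By \eqref{eq:W}, there are at most $q^{(1/4+o(1))g^2}$ isogeny classes, and the upper bound follows.
\end{proof}

\begin{rmk}
The larger exponents for $q\leq5$ in Theorem \ref{thm:main} come only from eigenvalues whose multiplicity is proportional to $g$. If all multiplicities are $o(g)$, the right-hand side of \eqref{eq:energyA} is $o(g^2)$. By Proposition \ref{prop:class} and \eqref{eq:W}, there are at most $q^{(3/4+o(1))g^2}$ such varieties over every finite field. This applies in particular to all simple varieties and to all varieties without repeated isogeny factors.
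\end{rmk}

\end{document}
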